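\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}

\begin{document}

\title[Decompositions through a prescribed shift]{Decompositions of factor codes through a prescribed shift of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a factor code from a mixing shift of finite type $X$ onto $Y$, we determine all mixing shifts of finite type $Z$ with $h(Y)<h(Z)<h(X)$ through which it decomposes into two factor codes. This is a relative form of Boyle's lower entropy factor theorem. The answer depends only on the zeta function of $Z$, and for each code it is decidable. Besides a condition on periodic points, it involves finitely many entropy thresholds, which can lie strictly between $h(Y)$ and $h(X)$. Both obstructions vanish for large powers of the shift.
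\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:X\to Y$ be a factor code. Call a shift space $Z$ \emph{intermediate} for $\phi$ if $\phi=\psi\circ\theta$ for some factor codes $\theta:X\to Z$ and $\psi:Z\to Y$. The study of such decompositions began with finite-to-one codes \cite{AM,KMT}, which are rigid: among irreducible shifts of finite type, a finite-to-one code has finitely many decompositions up to conjugacy \cite{Boy98}.

A code which lowers entropy has many more. Boyle and Tuncel \cite{BT} found infinitely many intermediate shifts of finite type. Hong, Jung and Lee \cite{HJL} proved that their entropies are dense in $[h(Y),h(X)]$, and conjectured that in the mixing case every logarithm of a Perron number in this interval occurs. Related theorems are due to Lindenstrauss \cite{Lin} for finite-dimensional systems and to McGoff and Pavlov \cite{MP} for amenable groups, and Yoo \cite{Yoo} split every factor code on an irreducible shift of finite type into a class degree one code and a finite-to-one code. In all these results the intermediate system is whatever the construction produces.

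In this paper $Z$ is given in advance. If $Y$ is a point, the problem is solved by Boyle's theorem \cite{Boy83}: when $h(Z)<h(X)$, the only requirement is that the periodic points of $X$ can be mapped to those of $Z$. For the companion theorem of Krieger on embeddings \cite{Kri}, a version relative to a factor code was obtained by MacDonald \cite{Mac}. We solve the problem for an arbitrary factor code on a mixing shift of finite type.

The answer is stated in terms of \emph{schemes}, defined in \S 3. The fiber of $\phi$ over a periodic point contains finitely many mixing pieces. A scheme is a way of identifying these pieces which satisfies a path lifting axiom. It \emph{admits} $Z$ if the periodic points of $Z$ can be distributed suitably over the identified pieces. Each scheme also has a \emph{ceiling}, a number at most $h(X)$, and a given code has only finitely many ceilings. Our main result is the following (see Theorem \ref{thm:main} and Corollary \ref{cor:decide}).

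\begin{thm}\label{thm:intro}
Let $X$ and $Z$ be mixing shifts of finite type and $\phi:X\to Y$ a factor code with $h(Y)<h(Z)<h(X)$. Then $Z$ is intermediate for $\phi$ if and only if some scheme of $\phi$ admits $Z$ and has ceiling greater than $h(Z)$. In particular the answer depends only on the zeta function of $Z$. For each $\phi$, there is an algorithm which decides whether such a $Z$ is intermediate.
\end{thm}

The ceiling has no counterpart in Boyle's theorem. It expresses that identifying two periodic points can force a definite loss of entropy. For instance, there is a factor code from the full $3$-shift onto the full $2$-shift with the following property. Let $Z$ be as in the theorem, with more points of least period $n$ than the $2$-shift for every $n\ge2$. If $Z$ has at least two fixed points, it is intermediate. If it has exactly one, it is intermediate if and only if $h(Z)<\frac32\log 2$ (Example \ref{exa}).

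In the eventual category no obstruction remains (see Corollary \ref{cor:simple} and the proof following it).

\begin{thm}\label{thm:eventual}
Let $\phi$ and $Z$ be as in Theorem \ref{thm:intro}. For all large $m$, the system $(Z,\sigma^m)$ is intermediate for $\phi:(X,\sigma^m)\to(Y,\sigma^m)$.
\end{thm}

We prove necessity in \S 4. In \S 5 we treat retractions of a special kind, and in \S 6 we reduce the general case to these. Consequences are collected in \S 7. The end values $h(Z)=h(Y)$ and $h(Z)=h(X)$, at which one of the two codes is finite-to-one, are not considered.

\section{Background}

Our general reference is \cite{LM}. We write $\B_n(X)$ for the set of words of length $n$ in a shift space $X$, and $\B(X)$ for its language. For $N\in\setN\cup\{\infty\}$, let $P_N(X)$ be the set of periodic points of least period at most $N$. The number of points of least period $n$ is $q_n(X)$. These numbers carry the same information as the zeta function. For a mixing shift of finite type of positive entropy, $\frac1n\log q_n(X)\to h(X)$. A labeling of an irreducible graph which lowers entropy has a \emph{diamond}, that is, two distinct paths with the same endpoints and label \cite[\S 8.1]{LM}.

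\begin{thm}\cite{Boy83}\label{thm:boyle}
Let $X$ and $Z$ be irreducible shifts of finite type with $h(X)>h(Z)$. If the period of each periodic point of $X$ is divisible by that of a periodic point of $Z$, then $Z$ is a factor of $X$.
\end{thm}

We use Krieger's theorem in the extension form due to Boyle (see also \cite[Lemma 4.5]{HJL}).

\begin{thm}\cite{Kri,Boy83}\label{thm:krieger}
Let $Z$ be a shift space and $M$ a mixing shift of finite type with $h(Z)<h(M)$ and $q_n(Z)\le q_n(M)$ for all $n$. Then $Z$ embeds into $M$, and every embedding of a subshift of $Z$ into $M$ extends to an embedding of $Z$.
\end{thm}

The next statement is Krieger's marker lemma \cite[Lemma 10.1.8]{LM}, combined with the fact that two points of period at most $N$ which agree on $2N$ consecutive places are equal.

\begin{lem}\label{lem:marker}
For each alphabet $\A$ and $N\in\setN$ there is a sliding block rule assigning to $y\in\A^\setZ$ a partition of $\setZ$ into possibly infinite intervals, called tiles, of length greater than $N$. On each tile of length greater than $2N+1$, the point $y$ agrees with a unique point of least period at most $N$.
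\end{lem}

\section{Periodic classes and schemes}

After recoding, $X$ is the edge shift of a primitive graph $G$ with vertex set $V$, and $\phi$ labels the edges by symbols in $\A$. We keep this presentation fixed. Write $x(i)$ for the initial vertex of $x_i$. For a word $w$, let $A_w(v,v')$ be the number of paths from $v$ to $v'$ labeled $w$, and let $E_w$ be the Boolean matrix recording where $A_w$ is positive.

Let $y\in Y$ have least period $p$. The preimage of its orbit is presented by the graph $G_y$ on $V\times\setZ/p\setZ$ which has, from level $i$ to level $i+1$, the edges of $G$ labeled $y_i$. An irreducible component of this preimage, of period $q$, splits into $q$ closed sets which are cyclically permuted by $\sigma$ and mixing for $\sigma^q$. We call these sets \emph{classes}. Each lies in one fiber of $\phi$. They do not depend on the presentation, and correspond to the transition classes of \cite{AQ} over periodic points.

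Let $C_y$ be the set of classes over $y$. A class is \emph{thin} if it is a single point and \emph{thick} otherwise. Put $V_i(c)=\{x(i):x\in c\}$, and fix a \emph{base vertex} $v_c\in V_0(c)$ for each class $c$. The decomposition of $G_y$ into components and period classes gives the following facts.

\begin{enumerate}
\item[(C1)] For each $i$ the sets $V_i(c)$, $c\in C_y$, are disjoint, so $|C_y|\le|V|$. If $j-i$ is large, each vertex of $V_i(c)$ is joined to each vertex of $V_j(c)$ by a path $x_{[i,j)}$ with $x\in c$.
\item[(C2)] A path labeled by an interval of $y$ has at most $p|V|$ \emph{transient} edges, that is, edges outside the irreducible components of $G_y$. A subpath without transient edges lies in a unique class over $y$.
\item[(C3)] Suppose $e=E_u$ is a nonzero idempotent. The sets $V_0(c)$, $c\in C_{u^\infty}$, are the equivalence classes of the relation $e(v,v')=e(v',v)=1$ on $\{v:e(v,v)=1\}$, and $\sigma^{|u|}$ fixes each such $c$. If $e(v,v')=1$, then $e(v,v_c)=e(v_c,v')=1$ for some $c\in C_{u^\infty}$.
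\end{enumerate}
For the last assertion, take a path from $v$ to $v'$ labeled by a high power of $u$, and find a repeated vertex between copies of $u$.

A \emph{link} is a point $x\in X$ whose label $\phi(x)$ is left and right asymptotic to periodic points. By (C2) its left tail lies in a class $s(x)$ and its right tail in a class $t(x)$. Any two classes are joined by a link, since $X$ is mixing. If $t(x)=s(x')$, then by (C1) we can \emph{splice} $x$ and $\sigma^{-n}x'$ to a link from $s(x)$ to $t(x')$, for any large $n$ divisible by the periods of the classes involved. The new label depends only on $n$ and the two old labels.

Suppose that $E_{u_1},E_{u_2}$ are nonzero idempotents and $E_w=E_{u_1}E_wE_{u_2}$. For $c\in C_{u_1^\infty}$ and $c'\in C_{u_2^\infty}$, (C3) gives
\begin{equation}\label{eq:link}
E_w(v_c,v_{c'})=1\iff\text{some link from $c$ to $\sigma^{-|w|}c'$ is labeled }u_1^\infty.w\,u_2^\infty .
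\end{equation}
The forward implication holds for any $w$.

The following lemma is a semigroup form of the theory of minimal transition blocks \cite{AQ,AHJ}.

\begin{lem}\label{lem:group}
There is a word $u$, with $e=E_u$ a nonzero idempotent, which has the following property. Put $C_*=C_{u^\infty}$. For each $w\in\B(Y)$ of the form $uw'u$ there is a permutation $g_w$ of $C_*$ such that $E_w(v_c,v_{c'})=1$ exactly when $c'=g_wc$. These permutations form a transitive group, and concatenation of words corresponds to composition.
\end{lem}

\begin{proof}
In the finite semigroup $S$ of matrices $E_w$, $w$ nonempty, choose a nonzero idempotent $e=E_u$ with $|eSe|$ least. Let $0\ne a\in eSe$. As $G$ is irreducible, $ab$ is not nilpotent for some $b\in eSe$. A power $e'$ of $ab$ is then a nonzero idempotent with $e'Se'\subset eSe$. By minimality these sets are equal, so $e=e'ee'=e'$. Thus the nonzero elements of $eSe$ form a group.

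For $a\in eSe$ write $c\,a\,c'$ if $a(v_c,v_{c'})=1$. By (C3), products correspond to compositions of these relations, and $e$ corresponds to a partial order $\le$ on $C_*$. Let $a$ have inverse $b$. For each $c$ there is $c'$ with $c\,a\,c'$ and $c'\,b\,c$, and then $c\,a\,c''$ holds exactly when $c'\le c''$. So $c\mapsto c'$ is a well-defined order-preserving map, and $b$ gives its inverse. Now take $c$ maximal and $c''$ arbitrary. By irreducibility $c\,a\,c''$ for some $a$, so $c''=c'$ is maximal too. Hence the order is trivial, and the lemma follows.
\end{proof}

Fix such a $u$. By \eqref{eq:link}, the label of a link with both ends in $C_*$ determines a permutation $g$, and the links with that label go from $c$ to $gc$ for $c\in C_*$. For a nonempty set $d\subset C_*$ define
\[
k_d(w)=\min_{c\in d}A_w(v_c,v_c),\qquad
\eta(d)=\limsup_{n\to\infty}\frac1n\log\sum_{w\in\B_n(Y)}k_d(w).
\]
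Then $0\le\eta(d)\le h(X)$, and $\eta(d)=h(X)$ if $d$ has one element.

\begin{defn}
Let $|u|\le N\le\infty$, and let $C^N$ be the set of classes over $P_N(Y)$. Consider only links with both ends in $C^N$. A \emph{scheme of level $N$} consists of the following data.
\begin{enumerate}
\item A $\sigma$-invariant equivalence relation $\sim$ on $C^N$ under which equivalent classes lie over the same point. The equivalence class $[c]$ of $c$ is called a \emph{cell}, and $D$ is the set of cells.
\item A $\sigma$-invariant set $T\subset D$.
\item An integer-valued function $\tau$ on crossings, called the \emph{clock}, with $\tau(\sigma x)=\tau(x)-1$. A \emph{crossing} is a link $x$ with $\phi(x)$ periodic and $s(x)\not\sim t(x)$.
\end{enumerate}
The \emph{type} of a link $x$ consists of $[s(x)]$, $\phi(x)$ and $[t(x)]$, together with $\tau(x)$ if $x$ is a crossing. We require the following lifting axiom.
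\begin{enumerate}
\item[(L)] If $x^1,\dots,x^k$ are links with $t(x^i)\sim s(x^{i+1})$, then there are links $\tilde x^1,\dots,\tilde x^k$ of the same respective types with $t(\tilde x^i)=s(\tilde x^{i+1})$, such that every end of an $\tilde x^i$ whose cell is in $T$ is thick.
\end{enumerate}
The \emph{ceiling} of the scheme is the largest $\eta(d)$ over the cells $d\subset C_*$. The scheme \emph{admits} $Z$ if there are shift-commuting maps
\[
P_N(X)\xrightarrow{\ \theta_\circ\ }P_N(Z)\xrightarrow{\ \psi_\circ\ }D
\]
whose composition sends each point to the cell of its class, and such that each cell outside $T$ of period at most $N$ has exactly one $\psi_\circ$-preimage. When no level is named, it is $\infty$.
\end{defn}

In a decomposition $\phi=\psi\circ\theta$, the cells will be the classes of $\psi$, and $T$ will be the set of thick ones. The clock says when the image of a crossing passes from one cell to the next.

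\begin{lem}\label{lem:block}
In a scheme, let $x,x'$ be links with the same label, $s(x)\sim s(x')$ and $t(x),t(x')\in C_*$. Then $t(x)\sim t(x')$. In particular each $g_w$ permutes the cells in $C_*$.
\end{lem}

\begin{proof}
Take a link $x''$ from $t(x)$ to $s(x)$, and apply (L) to the sequence
$x'',x,\ x'',x,\ \dots,\ x'',x'$ of $n=|C_*|!$ pairs. Splicing each lifted pair with the same spacing gives $n$ consecutive links with ends in $C_*$ and a common label. If $g$ is its permutation, these links lead from a class $c\sim t(x)$ to $g^nc=c\sim t(x')$. For the last assertion use the label $u^\infty w.u^\infty$.
\end{proof}

\section{Obstructions to decompositions}

In this section $\phi=\psi\circ\theta$ is a decomposition into factor codes through a mixing shift of finite type $Z$. We take $Z$ to be an edge shift and $\psi$ a labeling, so \S 3 also applies to $\psi$. The code $\theta$ maps each class of $\phi$ into a class of $\psi$.

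\begin{lem}\label{lem:chain}
Let $\zeta^0,\dots,\zeta^k\in Z$ be periodic, and for $1\le i\le k$ let $z^i\in Z$ be left asymptotic to $\zeta^{i-1}$ and right asymptotic to $\zeta^i$. Then there are classes $c_i$ of $\phi$ with $\zeta^i\in\theta(c_i)$, and links $x^i$ from $c_{i-1}$ to $c_i$ with $\theta(x^i)=z^i$.
\end{lem}

\begin{proof}
For this proof recode $X$ so that $\theta$ is a labeling. Let $Q$ be a common multiple of the periods of the $\zeta^i$ and of all classes of $\phi$ over the $\psi(\zeta^i)$. For a large multiple $n$ of $Q$, the word
\[
\zeta^0_{[0,n)}\,z^1_{[-n,n)}\,\zeta^1_{[0,n)}\cdots z^k_{[-n,n)}\,\zeta^k_{[0,n)}
\]
is in $\B(Z)$. Lift it to a path. Over each block $\zeta^i_{[0,n)}$ the path repeats a vertex at two multiples of $Q$. The resulting loop gives a periodic preimage of $\zeta^i$, whose class we call $c_i$. The part of the path between two successive loops, prolonged by repeating them and shifted by a multiple of $Q$, is the required $x^i$.
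\end{proof}

\begin{prop}\label{prop:scheme}
Put $c\sim c'$ if $\theta(c)$ and $\theta(c')$ lie in the same class of $\psi$. This relation is part of a scheme which admits $Z$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:chain}, every class of $\psi$ receives a class of $\phi$. So we may identify cells with classes of $\psi$. Let $T$ be the set of thick ones. For admission, take $\theta_\circ=\theta$ and let $\psi_\circ$ send a point to its class.

Next we define the clock. If both end cells of a crossing $x$ are outside $T$, put $\tau(x)=\tau'(\theta x)$, where $\tau'$ is a fixed integer-valued function on the nonperiodic points of $Z$ with $\tau'(\sigma z)=\tau'(z)-1$. On each other orbit of crossings we have to choose the point at which $\tau$ vanishes. Select one pair from each $\sigma$-orbit of pairs of cells, and let $\tau$ vanish only at crossings whose end cells form a selected pair $(d,d')$. If $c\in d$ and $c'\in d'$ are joined by a crossing and one of them is thick, then the crossings from $c$ to $c'$ meet infinitely many orbits. Hence we can arrange that $\tau$ vanishes at a crossing from $c$ to $c'$ for each such $(c,c')$.

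To verify (L), let $x^1,\dots,x^k$ pass through the cells $d_0,\dots,d_k$. Choose a periodic point $\zeta^i$ in the $\psi$-class $d_i$. If $d_i\in T$, there are infinitely many choices, and we take one which is not the image of a thin class. By (C1) we can change the tails of $\theta(x^i)$ inside $d_{i-1}$ and $d_i$ to obtain $z^i$, asymptotic to $\zeta^{i-1}$ and $\zeta^i$, with $\psi(z^i)=\phi(x^i)$. No change is made at a cell outside $T$.

Lemma \ref{lem:chain} gives consecutive links $\tilde x^i$ with the right labels and cells, and with thick ends in the cells of $T$. Their clocks are right unless $x^i$ is a crossing with an end cell in $T$. In that case let $n=\tau(x^i)$. The end cells of $\sigma^n\tilde x^i$ form a selected pair and one end is thick. So some crossing $\xi$ with the same ends has $\tau(\xi)=0$, and we replace $\tilde x^i$ by $\sigma^{-n}\xi$.
\end{proof}

\begin{prop}\label{prop:ceiling}
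If $h(Z)<h(X)$, this scheme has ceiling greater than $h(Z)$.
\end{prop}

\begin{proof}
Let $d\subset C_*$ be a cell. By (C3) the corresponding class of $\psi$ contains a point $\zeta$ fixed by $\sigma^{|u|}$. Let $\cH$ be the set of points of $Z$ which are left and right asymptotic to $\zeta$. For $z\in\cH$, let $g_z$ be the permutation of the label $\psi(z)$. Preimages of $z$ are links with both ends in $d$, so $g_zd=d$ by Lemma \ref{lem:block}. For $c,c'\in d$ there is $z\in\cH$ with $g_zc=c'$: apply $\theta$ to a link from $c$ to $c'$ and change the tails as above.

First, we show that for all $z\in\cH$ and $c\in d$, some preimage of $z$ starts in $c$. Choose $z^1,\dots,z^{|d|}\in\cH$ successively so that the permutations of $z^1,z,z^2,z,\dots,z^i$, applied in this order, carry the $i$-th element of $d$ to $c$. Lift the sequence $z^1,z,\dots,z^{|d|},z$ by Lemma \ref{lem:chain}. If the lift starts at the $i$-th element of $d$, then its $i$-th preimage of $z$ starts in $c$.

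Second, we find a word $b\in\B(Z)$ all of whose lifts can be altered. Regard $\theta$ as a labeling of a higher block graph of $X$, and apply Lemma \ref{lem:group} to it, obtaining a word $u'$. Since $\theta$ has a diamond, some word $w$ of the form $u'w'u'$ labels two loops at a base vertex. By transitivity there is a concatenation $b'=w_1ww_2w\cdots w_kw$ of words of this form in which every base vertex is carried to that one just before some copy of $w$. Put $b=u'b'u'$. By (C3), any two vertices joined by a path labeled $b$ are joined by at least two.

Now let $r$ be a multiple of $|u|$ exceeding the radius of $\theta$. For $\delta>0$ and a multiple $n$ of $|u|$, let $\cH_n$ be the set of $z\in\cH$ which equal $\zeta$ outside $[0,n)$ and contain at least $\delta n$ disjoint copies of $b$ in $[0,n)$. The ergodic theorem for the Parry measure shows that, for small $\delta$, we have $|\cH_n|\ge\delta e^{nh(Z)}$ for all large such $n$.

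For $z\in\cH_n$ and $c\in d$, the two preceding paragraphs give at least $2^{\delta n}$ words $x_{[-r,n+r)}$ with $\theta(x)=z$ and $s(x)=c$. Each of them determines $z$. As $E_u$ is idempotent, each extends to a path from $v_c$ to $v_{g_zc}$ labeled $w=u\,\psi(z)_{[-r,n+r)}\,u$. Append to $w$ a word $\hat w$ of bounded length with permutation $g_w^{-1}$. Summing over the words $w$ which arise gives
$\sum_w k_d(w\hat w)\ge 2^{\delta n}|\cH_n|$.
Hence $\eta(d)\ge h(Z)+\delta\log2$.
\end{proof}

\section{Decompositions of retractions}

Two points $z,z'$ in a fiber of a code $\psi$ are \emph{$R$-connected} for $\psi$ if, for every $i$, the fiber contains a point equal to $z$ on $(-\infty,i]$ and to $z'$ on $[i+R,\infty)$, and likewise with $z,z'$ exchanged. Up to a change of $R$, this is invariant under conjugacy. The next lemma is a fiberwise variant of the extension lemma in \cite{Boy83}; compare the homotopies of codes in \cite{PS}.

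\begin{lem}\label{lem:extend}
Let $\psi$ be a code on a shift of finite type $Z$, and let $X_1\subset X_0$ be shift spaces. Let $\theta_0:X_0\to Z$ and $\theta_1:X_1\to Z$ be codes such that $\theta_0(x)$ and $\theta_1(x)$ are $R$-connected for all $x\in X_1$. Then $\theta_1$ extends to a code $\theta:X_0\to Z$ with $\psi\circ\theta=\psi\circ\theta_0$.
\end{lem}

\begin{proof}
Assume that $Z$ is an edge shift, $\psi$ is a labeling, and both $\theta_0,\theta_1$ have radius $r$. Call $i$ \emph{good} for $x\in X_0$ if $x_{[i-R-r,i+R+r]}\in\B(X_1)$. On each maximal interval of good positions of length greater than $2R+2$ use the local rule of $\theta_1$, and elsewhere use $\theta_0$. If such an interval has left end $a$, replace the output on $[a,a+R]$ by a path with the same label and last edge, and with first edge $\theta_0(x)_a$. This path exists by hypothesis and can be chosen as a function of $x_{[a-R-r,a+R+r]}$. Treat right ends symmetrically.
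\end{proof}

\begin{prop}\label{prop:retract}
Let $W\subset M$ be mixing shifts of finite type and $\pi:M\to W$ a $1$-block code which is the identity on $W$. Suppose that $m$ and $\pi(m)$ are $R$-connected for $\pi$, for all $m\in M$. If $Z$ is a mixing shift of finite type with
\[
h(W)<h(Z)<h(M)\quad\text{and}\quad q_n(W)\le q_n(Z)\le q_n(M)\text{ for all }n,
\]
then $Z$ is intermediate for $\pi$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:krieger}, embed $W$ into $Z$ and extend the inverse of this embedding to an embedding of $Z$ into $M$. After passing to higher blocks, $W\subset Z\subset M$ are the edge shifts of nested graphs. We will move $Z$ into a better position by an automorphism of $M$.

Call the edges of $W$ \emph{inner} and the others \emph{outer}. Choose $k\ge1$ so that any two vertices of $W$ are joined by an inner path of length $k$, and let $\ell>\max(R,2k)$ be large. Let $\cU$ be the set of $M$-paths $abw$ with $|a|=|b|=\ell$ and $|w|=k$, such that $w$ is inner, the last edge of $b$ is outer, and $ab$ has no $\ell$ consecutive inner edges. Let $\cU(a,v)$ consist of those with prefix $a$ and terminal vertex $v$. Call $a$ \emph{viable} if it is a proper prefix of a $Z$-path which ends in an outer edge and has no $\ell$ consecutive inner edges.

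Given a viable $a$ and a vertex $v$ of $W$, continue $a$ in $Z$ by a shortest path ending in an outer edge, then freely up to a fixed outer edge of $Z$ ending at a vertex of $W$, and then by an inner path to $v$. This gives at least $\gamma e^{\ell h(Z)}$ paths in $\cU(a,v)\cap\B(Z)$, with $\gamma>0$ independent of $\ell,a,v$. On the other hand $|\pi\,\cU(a,v)|\le|\B_{\ell+k}(W)|$. So for large $\ell$ there is a permutation $\beta$ of $\cU$, preserving each $\cU(a,v)$, with
\begin{equation}\label{eq:beta}
\pi\beta\bigl(\cU(a,v)\cap\B(Z)\bigr)=\pi\,\cU(a,v)\quad\text{whenever $a$ is viable.}
\end{equation}
Choose $\beta'$ in the same way with time reversed.

In a point of $M$, a \emph{gap} is a maximal interval of inner edges of length at least $\ell$, and an \emph{excursion} is a maximal interval disjoint from the gaps. For each excursion of length greater than $4\ell$, apply $\beta$ to its last $2\ell$ edges together with the next $k$ edges, and apply $\beta'$ at its left end. Infinite ends are ignored. These changes do not overlap, and they preserve the positions of all gaps, since the unchanged block $a$ contains an outer edge. They therefore define an automorphism $\alpha$ of $M$ fixing $W$ pointwise. Put $\psi=\pi\circ\alpha|_Z$.

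We show that $z$ and $\psi(z)$ are $22\ell$-connected for $\psi$, for all $z\in Z$. By symmetry it suffices to find $z'\in Z$ with $\psi(z')=\psi(z)$ which equals $z$ on $(-\infty,0]$ and $\psi(z)$ on $[22\ell,\infty)$.

Suppose first that $z_{[i,i+\ell)}$ is inner for some $0\le i\le20\ell$. Then $\psi(z)_{i+k}=z_{i+k}$, and $z'=z_{(-\infty,i+k]}\psi(z)_{(i+k,\infty)}$ works, because the excursions to the left of $i$ are unchanged.

Otherwise $[\ell,20\ell]$ lies in one excursion, and $\psi(z)=\pi(z)$ on $[3\ell,18\ell]$. Choose an outer edge $z_i$ with $10\ell\le i<11\ell$. Take $m\in M$ with $\pi(m)=\pi(z)$ which equals $z$ up to $i$ and $\pi(z)$ from $i+R$ on. Its last outer edge is at some $j\in[i,i+R)$. Then $m_{(j-2\ell,j+k]}\in\cU(a,v)$, where $a=z_{(j-2\ell,j-\ell]}$ is viable and $v$ is the terminal vertex of $\psi(z)_{j+k}$. By \eqref{eq:beta} there is a $Z$-path $w\in\cU(a,v)$ with $\pi\beta(w)=\psi(z)_{(j-2\ell,j+k]}$. Put
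\[
z'=z_{(-\infty,j-2\ell]}\,w\,\psi(z)_{(j+k,\infty)}.
\]
The last excursion of $z'$ begins where the excursion of $z$ did, ends at $j$, and has length greater than $4\ell$. Hence $\psi(z')=\psi(z)$.

Finally apply Lemma \ref{lem:extend} with $X_0=M$, $X_1=\alpha(Z)$, $\theta_0=\pi$ and $\theta_1=\alpha^{-1}$. The resulting code $\theta:M\to Z$ is onto, and $\psi\circ\theta=\psi\circ\pi=\pi$.
\end{proof}

\section{Decompositions of factor codes}

We now use a scheme to insert a retraction of the above kind between $X$ and $Y$. As in \cite{HJL} and \cite{Yoo}, the intermediate shifts record $\phi(x)$ together with some information about $x$ at marked places. The combination of markers with Ramsey's theorem is borrowed from the work of Salo and T\"orm\"a on sections of codes \cite{ST}.

\begin{prop}\label{prop:build}
Let $Y$ be infinite and let $Z$ be a mixing shift of finite type with $h(Z)>h(Y)$. There is $N_0$, depending only on $\phi$ and $Z$, with the following property. If a scheme of finite level $N\ge N_0$ admits $Z$ and has ceiling greater than $h(Z)$, then $Z$ is intermediate for $\phi$.
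\end{prop}

\begin{proof}
Fix $\epsilon>0$ with $h(Y)+4\epsilon<h(Z)$. For each nonzero idempotent $e$ among the matrices $E_w$, fix a word $u_e$ with $E_{u_e}=e$. By Ramsey's theorem there is $\rho\ge|u|$ such that every word of length $\rho$ contains a subword $w'w''$, with $w',w''$ nonempty and $E_{w'}=E_{w''}=E_{w'w''}$. We take $N_0\ge\rho$ and $N_0\ge|u_e|$ for all $e$. Further requirements on $N_0$, independent of the scheme, appear in Claims \ref{cl:upper} and \ref{cl:lower}.

Fix a scheme as in the statement. Let $\Omega\subset X$ be the union of the classes in $C^N$. We first construct the image of $\Omega$.

\begin{claim}\label{cl:F}
There are an edge shift $F$, a labeling $\kappa$ of its edges by cells, and a code $f:\Omega\to F$ with the following properties, where $F_d=\{z\in F:\kappa(z_0)=d\}$.
\begin{enumerate}
\item $F$ is a disjoint union of irreducible shifts $F_O$, one for each orbit $O$ of cells. The period of $F_O$ is $|O|$, its mixing pieces are the $F_d$ with $d\in O$, and $\sigma F_d=F_{\sigma d}$.
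\item $f(c)\subset F_{[c]}$, with equality if $c$ is thick or $[c]\notin T$.
\item $h(F)\le\epsilon$, and $q_n(F)=q_n(Z)$ for $n\le N$. For $n>N$, each $F_d$ has at most $2ne^{\epsilon n}$ points of least period $n$.
\end{enumerate}
\end{claim}

\begin{proof}
If $O$ lies outside $T$, let $F_O$ be a cycle of length $|O|$, with the obvious map $f$.

Let $O\subset T$ and $p=|O|$. Choose $0<\delta\le\epsilon$ smaller than the entropy of every infinite irreducible component of $\Omega$, and a large multiple $J>N$ of $p$. Take a central vertex with loops of lengths $J,J+p,\dots,2J-p$. Add a disjoint cycle for each orbit in $\psi_\circ^{-1}(O)$, of the same length, and a cycle of each length in $(N,J)$ divisible by $p$. Join one vertex of each added cycle to the central vertex by a path of length $J$ in each direction. This defines $F_O$.

The sum of $e^{-\delta|w|}$ over the first return loops $w$ at the central vertex is $O(Je^{-\delta J})$, so it is less than $1$ for large $J$. There are then at most $e^{\delta n}$ loops of length $n$ at that vertex. Together with the definition of admission, this gives (3).

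A periodic point $x\in\Omega$ with cell in $O$ has period divisible by that of a point of $F_O$. If its period is at most $N$, use $\theta_\circ(x)$. Otherwise use the fact that $F_O$ has closed paths of all lengths greater than $N$ divisible by $p$. Thus the component of $\Omega$ containing a class $c$ with $[c]\in O$ has a code $f$ to $F_O$, which by Theorem \ref{thm:boyle} can be taken onto if $c$ is thick. Since $c$ is mixing for a power of $\sigma$, it is mapped into one piece, and after composing with a shift this piece is $F_{[c]}$. If $f$ is onto, finitely many shifts of $f(c)$ cover $F_{[c]}$. Then $f(c)$ has interior, and as it is closed and invariant under a power of $\sigma$, it equals $F_{[c]}$.
\end{proof}

We choose some constants. Let $Q$ be a multiple of $N!$ such that $E_{y_{[0,Q)}}$ is idempotent for all $y\in P_N(Y)$. By (C3), $\sigma^Q$ fixes every class in $C^N$. Let $\Xi$ contain one crossing with clock $0$ from $c$ to $c'$, for each pair $(c,c')$ for which there is one. Choose $r_0$ so that the transient edges of each $\xi\in\Xi$ lie in $[-r_0,r_0]$. The points $\sigma^j\xi$ with $\xi\in\Xi$ and $|j|\le2r_0$ are distinct, as their clocks show. Choose $r$, greater than $N$, $2r_0$ and the radius of $f$, so that they differ on $[-r+2r_0,r-2r_0]$. Choose $K>Q+2r+1$ so that (C1) applies to all classes in $C^N$ whenever $j-i\ge K-Q-2r-1$. Choose $K'>2K$ so that any two vertices of an $F_O$ are joined by paths of all lengths at least $K'$ in the appropriate residue class. Finally let $L\ge10N$ be large compared with all these data.

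\medskip
\emph{The shifts $M$ and $W$.}
Tile $y\in\A^\setZ$ by Lemma \ref{lem:marker}. A tile is \emph{short} if its length is at most $L$, and \emph{long} otherwise. A \emph{decoration} of $y$ consists of the following data.

\begin{enumerate}
\item[(D1)] In the first $\rho$ symbols of a short tile, locate by a fixed rule a subword $w'w''$ as above, with idempotent $e$. The position $i$ where $w''$ begins is the \emph{checkpoint} of the tile. We require $e\ne0$, put $u_i=u_e$, and record at $i$ a cell over $u_i^\infty$.

\item[(D2)] On a long tile $[a,b)$, the point $y$ agrees with a point $y^*$ of period at most $N$. The \emph{body} $[a+K,b-K)$ is divided into nonempty \emph{runs} separated by \emph{bridges}, with a run at each finite end. A run has a cell $d$ over $y^*$, and carries a path of $F$ whose edge at position $i$ has label $\sigma^id$. A bridge is a blank interval $[j-K,j+K)$, with \emph{center} $j$. If it separates runs with cells $d$ and $d'$, there must be a crossing with clock $j$ from a class in $d$ to a class in $d'$.

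The checkpoints of the tile are $a+Q$ and $b-Q$, when finite. For such a checkpoint $i$ put $u_i=y_{[i,i+Q)}$. Its cell is $\sigma^id$, where $d$ is the cell of the nearest run in the tile.

\item[(D3)] A \emph{junction} is the interval $[i,j)$ from the last checkpoint of a tile to the first checkpoint of the next. Consider the numbers $A_{y_{[i,j)}}(v_c,v_{c'})$, with $c$ and $c'$ in the cells of $i$ and $j$. We require that one of them is positive, and call the least positive one the \emph{capacity}. At the boundary of the two tiles we record an \emph{index} between $1$ and the capacity.
\end{enumerate}

Junctions have length at most $2L$, and all these rules are shift-invariant and of bounded range. So the decorated points form a shift of finite type $M$. Let $W\subset M$ be the shift of finite type in which all indices are $1$. Let $\pi:M\to W$ reset the indices to $1$, and let $\chi:M\to\A^\setZ$ forget the decoration. Clearly $m$ and $\pi(m)$ are $1$-connected for $\pi$.

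Say that $x\in X$ \emph{encodes} $m\in M$ if $\phi(x)=\chi(m)$ and the following hold. On a long tile, transience refers to $y^*$.
\begin{enumerate}
\item[(E1)] At each checkpoint $i$ we have $x(i)=v_c$ for some $c$ in the cell of $i$. On a junction with index $k$, the point $x$ follows the $k$-th path, in lexicographic order, among those with the same endpoints and label.
\item[(E2)] If $i$ is in a run, then $x_{[i-r,i+r]}$ has no transient edge, and the local rule of $f$ sends it to the edge recorded at $i$.
\item[(E3)] If $j$ is the center of a bridge, then $x_{[j-r,j+r]}=\xi_{[-r,r]}$ for some $\xi\in\Xi$, and the transient edges on the bridge lie in $[j-r_0,j+r_0]$.
\end{enumerate}

\begin{claim}\label{cl:encode}
Every $m\in M$ is encoded by some $x\in X$, and no $x$ encodes two points.
\end{claim}

\begin{proof}
Let $y=\chi(m)$. Attach to each bridge a crossing as in (D2). For a junction $[i,j)$, the word $w=y_{[i,j)}$ satisfies $E_w=E_{u_i}E_wE_{u_j}$. By (D3) and \eqref{eq:link} we can attach to it a link labeled $u_i^\infty w\,u_j^\infty$, with $w$ placed on $[i,j)$, from $\sigma^{-i}c$ to $\sigma^{-j}c'$, where $c,c'$ are in the cells of $i,j$.

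Consecutive links in this sequence have equivalent ends. Apply (L), using compactness if the sequence is infinite. We obtain a class in the cell of each run and of each checkpoint, where the class at a checkpoint $i$ of a long tile is $\sigma^i$ of the class of the nearest run. These classes have three properties. The class of a run is thick if its cell is in $T$. The base vertices at the two ends of a junction are joined by a path with the right label, by \eqref{eq:link}. The classes on the two sides of a bridge with center $j$ are the ends of $\sigma^{-j}\xi$ for some $\xi\in\Xi$. If $m$ is a single infinite run, we get its class by applying (L) to one periodic point.

On each junction take the path prescribed by the index, which exists by the definition of capacity. On the $r$-neighborhood of a run take part of a point in its class whose $f$-image contains the recorded path, using Claim \ref{cl:F}(2). On the $r$-neighborhood of a center $j$ take $\sigma^{-j}\xi$. Each remaining interval has length at least $K-Q-2r-1$ and both ends in one class, and we fill it by (C1). The result encodes $m$.

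Suppose that $x$ encodes $m$ and $m'$. They have the same tiles, and by (E1) the same cells at checkpoints and the same indices. Every crossing has a transient edge. So by (E2) and (E3), each center of $m$ is within $2r_0$ of a center of $m'$, and conversely. By the choice of $r$ these centers coincide. Now (E2) gives $m=m'$.
\end{proof}

Encoding is a closed invariant relation. Hence the points which encode something form a subshift $X_1\subset X$, and decoding is a factor code $\theta_1:X_1\to M$. It also follows that $\chi(M)\subset Y$ and, by (C2), that a tile has at most $N|V|$ bridges.

\begin{claim}\label{cl:onto}
There is a factor code $\theta:X\to M$ with $\chi\circ\theta=\phi$.
\end{claim}

\begin{proof}
We first define a code $\theta_0:X\to W$ by decorating $y=\phi(x)$. In a short tile with checkpoint $i$, let $x$ go from $v$ to $v'$ while reading $w'w''$. By (C3), choose a class $c$ over $u_i^\infty$ with $e(v,v_c)=e(v_c,v')=1$, taking $v_c=x(i)$ if possible. Record $[c]$.

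In a long tile, call $i$ \emph{calm} if $[i-K',i+K']$ lies in the body and carries no transient edge. At most $2K+(N|V|+2)(2K'+1)$ positions of the tile are not calm, and we take $L$ greater than this number. At calm positions apply the local rule of $f$. Prolong the first and last of the resulting $F$-paths to the ends of the body.

Each remaining interval $I$ has length greater than $2K'$, and across it $x$ passes from a class $c$ to a class $c'$. If $c\sim c'$, fill $I$ with a connecting path of $F$. Otherwise there is a crossing from $c$ to $c'$. Shifting it by a multiple of $Q$, we may assume that its clock $j$ is within $Q$ of the middle of $I$. Put a bridge with center $j$ in $I$, and prolong the two $F$-paths up to it. Up to translation only finitely many situations occur, so all choices can be made by a sliding block rule. Set all indices to $1$.

To check (D3), we show that $x(a)$, where $a$ is the left end of a tile, is joined by a correctly labeled path to a base vertex in the cell of the first checkpoint. For a short tile this holds by construction. For a long tile, let $c$ be the class at the first calm position. By (C1), $x(a)$ is joined to $v_{\sigma^{a+Q}c}$ by a path labeled by a power of $y_{[a,a+Q)}$, and hence, by idempotence, by one labeled $y_{[a,a+Q)}$. Right ends are symmetric. Joining the two paths at a tile boundary gives (D3).

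Now let $x\in X_1$. The points $\theta_0(x)$ and $\theta_1(x)$ record the same cell at the checkpoint of each short tile. A calm position is in no bridge of $\theta_1(x)$, so there they record the same edge of $F$. At either kind of position we may switch from one decoration to the other. Every interval of length $4L$ contains such a position, so the two points are $4L$-connected for $\chi$. Lemma \ref{lem:extend} completes the proof.
\end{proof}

In particular $M$ and $W$ are mixing. It remains to count their periodic points.

\begin{claim}\label{cl:upper}
We have $q_n(W)=q_n(Z)$ for $n\le N$. If $N_0$ is large, then $q_n(W)\le q_n(Z)$ for all $n$, and $h(W)<h(Z)$.
\end{claim}

\begin{proof}
A point $y\in P_N(Y)$ has a single tile. A decoration of $y$ has finitely many bridges, so a periodic one has none and is a point of $F$. Claim \ref{cl:F}(3) gives the first assertion, and shows that $y$ has at most $2|V|ne^{\epsilon n}$ decorations of least period $n>N$.

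Any other point of $Y$ fixed by $\sigma^n$ has finite tiles, at most $n/N$ in each period of length $n$. A short tile has at most $|V|$ decorations. A long tile of length $l$ has at most $N|V|$ bridges, and $h(F)\le\epsilon$, so it has at most $e^{3\epsilon l}$ decorations if $L$ is large. Thus for $n>N$,
\[
q_n(W)\le|\B_n(Y)|\bigl(2|V|ne^{\epsilon n}+|V|^{n/N}e^{3\epsilon n}\bigr).
\]
For large $N_0$ this is at most $e^{n(h(Y)+4\epsilon)}$, which is at most $q_n(Z)$.
\end{proof}

\begin{claim}\label{cl:lower}
If $N_0$ is large, then $q_n(M)\ge q_n(Z)$ for $n>N$, and $h(M)>h(Z)$.
\end{claim}

\begin{proof}
Take a cell $d\subset C_*$ and a number $h'$ with $h(Z)<h'<\eta(d)$, and fix $c_*\in d$. There are finitely many subsets of $C_*$, so $N_0$ may depend on the following choices, which involve only $d$ and $h'$.

As $Y$ is infinite, some power $\bar u$ of $u$ is absent from a periodic point of $Y$. A \emph{loop word} is a word $\bar uw\bar u$ labeling a loop at $v_{c_*}$. Since $k_d(\bar uw\bar u)\ge k_d(w)$, there is $\ell$ such that the set $\cW$ of loop words of length $\ell$ with $k_d>0$ satisfies
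\[
\Lambda:=\sum_{w\in\cW}k_d(w)>e^{\ell h'}.
\]
Choose a loop word, called a \emph{filler}, with length in each residue class modulo $\ell$. Choose $\omega\in\B(Y)$ which avoids $\bar u$ and is longer than $\ell$ and than all fillers. Let $\mu$ be a loop word containing $\omega$. In a concatenation of these loop words, $\omega$ occurs only inside the copies of $\mu$. We take $N_0>2|\mu|$.

Let $n>N$. If $n>N+1$, write $n=n_1+\dots+n_k$ with $n_1=\dots=n_{k-1}=N+1$ and $N+1<n_k\le2N+2$. If $n=N+1$, take $k=1$ and $n_1=n$. Form segments of lengths $n_1,\dots,n_k$, each consisting of $\mu$, a filler, and words of $\cW$. Repeat their concatenation periodically to get $y\in Y$. The first $\omega$ in a copy of $\mu$ is recognized by having no other occurrence of $\omega$ starting in the preceding $|\mu|$ positions. It follows that $y$ has least period $n$, and that no subword of length $10N$ has period at most $N$. So all tiles of $y$ are short.

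Let $x$ be a preimage of $y$ of period $n$ which is at $v_{c_*}$ at all \emph{joints} between loop words. Decorate $y$ by $\theta_0(x)$, and consider a junction $[i,j)$. We show that its capacity is at least the product of $k_d(w)$ over the words $w\in\cW$ of the concatenation which lie in $[i+\rho,j-\rho)$. We may assume that there is such a word.

Take a path labeled $y_{[i,j)}$ from $v_c$ to $v_{c'}$, with $c,c'$ in the cells of $i,j$. By (C3), reroute it through base vertices of $C_*$ at all joints in $[i+\rho,j-\rho]$. Let $v_b$ be its vertex at the first of them. The class chosen at $i$ in the definition of $\theta_0$ is equivalent to $c$, and its base vertex is joined to $v_{c_*}$ by a path with the same label as the part from $v_c$ to $v_b$. By Lemma \ref{lem:block}, $b\in d$. The permutation of each loop word fixes $c_*$, so it preserves $d$. Hence the path is in $d$ at all these joints, and over each $w\in\cW$ between them it can be chosen in at least $k_d(w)$ ways. This proves the bound.

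Indices can be chosen independently at the junctions of one period, and each choice gives a point of $M$ of least period $n$. A period has at most $n/N$ checkpoints, each excluding a bounded number of words from the products. The copies of $\mu$ and the fillers occupy $O(n/N)$ positions. Summing over the choices of words from $\cW$, we get
\[
q_n(M)\ge\Lambda^{n/\ell}e^{-\Gamma n/N},
\]
where $\Gamma$ does not depend on $n$, $N$ or the rest of the scheme. For large $N_0$ this is at least $e^{nh'}$, which is at least $q_n(Z)$.
\end{proof}

For $n\le N$ we have $q_n(M)\ge q_n(W)=q_n(Z)$. So Proposition \ref{prop:retract} shows that $Z$ is intermediate for $\pi$. Since $\phi=\chi\circ\pi\circ\theta$, it is intermediate for $\phi$.
\end{proof}

Combining this with \S 4, we obtain the main theorem.

\begin{thm}\label{thm:main}
Let $X$ and $Z$ be mixing shifts of finite type and $\phi:X\to Y$ a factor code with $h(Y)<h(Z)<h(X)$. The following are equivalent.
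\begin{enumerate}
\item $Z$ is intermediate for $\phi$.
\item Some scheme of level $\infty$ admits $Z$ and has ceiling greater than $h(Z)$.
\item For every finite $N\ge|u|$, some scheme of level $N$ admits $Z$ and has ceiling greater than $h(Z)$.
\end{enumerate}
These conditions depend on $Z$ only through its zeta function.
\end{thm}

\begin{proof}
Propositions \ref{prop:scheme} and \ref{prop:ceiling} give (1)$\Rightarrow$(2), and restriction gives (2)$\Rightarrow$(3). Assume (3). If $Y$ is infinite, Proposition \ref{prop:build} gives (1). Otherwise $Y$ is a point, and the maps $\theta_\circ$ verify the hypothesis of Theorem \ref{thm:boyle}. Finally, (2) involves only the numbers $q_n(Z)$ and their growth rate.
\end{proof}

\section{Consequences}

In this section $\phi$ and $Z$ satisfy the hypotheses of Theorem \ref{thm:main}. Let $q_n(\phi)$ be the number of classes of least period $n$. By (C1), $q_n(\phi)\le|V|\,|\B_n(Y)|$.

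\begin{cor}\label{cor:simple}
Suppose that $q_n(\phi)\le q_n(Z)$ for all $n$, with equality unless some thick class has period dividing $n$. Then $Z$ is intermediate for $\phi$.
\end{cor}

\begin{proof}
Take $\sim$ to be equality, $T$ the set of thick classes, and any clock. This is a scheme with ceiling $h(X)$. Embed the set of classes equivariantly into $P_\infty(Z)$, and let $\theta_\circ$ send a point to the copy of its class. Let $\psi_\circ$ invert the embedding and send the remaining orbits to thick classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eventual}]
The $m$-th power of $\phi$ is presented on the same vertex set $V$. For all large $m$, a diamond of $\phi$ extends to two loops of length $m$ with the same label, so this power has a thick class of period $1$. Also, for all large $m$ and all $n$,
\[
|V|\,|\B_{mn}(Y)|\le q_{mn}(Z)\le q_n(Z,\sigma^m).
\]
Corollary \ref{cor:simple} applies.
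\end{proof}

\begin{rem}\label{rem:perron}
For domains of finite type, the conjecture of \cite{HJL} follows on the open interval. Let $h\in(h(Y),h(X))$ with $e^h$ Perron. There is a mixing shift of finite type of entropy $h$ with a fixed point \cite[Proposition 4.2]{HJL}, and it has $q_n\ge q_n(\phi)$ for all large $n$. The Blowing up Lemma \cite{Boy83} replaces one orbit by finitely many orbits whose lengths are any prescribed multiples of its length, keeping mixing and the other orbits. Apply it to the fixed point to get the inequality for all $n$, and then to move the surplus short orbits to large lengths. Corollary \ref{cor:simple} then applies.
\end{rem}

The next example shows that the ceiling cannot be omitted.

\begin{exa}\label{exa}
Let $G$ have vertices $0,1$ and adjacency matrix
$\left(\begin{smallmatrix}1&1\\2&2\end{smallmatrix}\right)$.
Label the self-loops $0$ and the other edges $1$. Then $X$ is conjugate to the full $3$-shift and $Y$ is the full $2$-shift. The classes correspond to the periodic sequences of vertices. There are two over each periodic point, and the only thin one is the self-loop at $0$. We may take $u=0$. If a word of length $n$ labels $2^j$ loops at $0$, it labels $2^{n-j}$ loops at $1$. Hence
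\[
\eta(C_*)=\lim_{n\to\infty}\frac1n\log\sum_j\binom{n-1}{j}2^{\min(j,n-j)}=\tfrac32\log2 .
\]

Suppose that $q_n(Z)>q_n(Y)$ for all $n\ge2$. If $q_1(Z)\ge2$, then $Z$ is intermediate by Corollary \ref{cor:simple}. Let $q_1(Z)=1$. A scheme admitting $Z$ must identify the two classes in $C_*$, since both contain fixed points. So its ceiling is $\frac32\log2$.

Such a scheme exists. Identify the two classes over every periodic point, and let $T$ contain all cells except the one over $0^\infty$. Axiom (L) holds because every label can be read from either vertex. To see that $Z$ is admitted, let $\psi_\circ$ send the fixed point to $0^\infty$, a copy of each orbit of $Y$ of length at least $2$ to that orbit, and all other orbits to $1^\infty$. One of the latter has length $2$, and it can receive the periodic points of $X$ over $1^\infty$, whose periods are even.

Thus $Z$ is intermediate if and only if $h(Z)<\frac32\log2$. As in Remark \ref{rem:perron}, such $Z$ exist with entropy $\log\lambda$ for every Perron number $\lambda\in(2,3)$. By Theorem \ref{thm:boyle}, each of them is a factor of $X$ and has $Y$ as a factor.
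\end{exa}

We finish by showing that the criterion is effective.

\begin{lem}\label{lem:compute}
Each $\eta(d)$ can be computed from $\phi$ to any precision.
\end{lem}

\begin{proof}
Consider the graph whose vertices and edges are the tuples, indexed by $d$, of vertices and of equally labeled edges of $G$. Let $G_d$ be the irreducible component of $(v_c)_{c\in d}$, and let $\Delta$ be its number of vertices. Fix $n$. Consider the triples $\beta=(\mathbf v,w,\mathbf v')$ in which $w$ labels a path of length $n$ from $\mathbf v$ to $\mathbf v'$ in $G_d$, and put $a_c(\beta)=A_w(\mathbf v_c,\mathbf v'_c)$. Grouping sequences by their frequencies shows that
\[
\Sigma_m=\sum_{\beta_1,\dots,\beta_m}\min_{c\in d}\prod_i a_c(\beta_i)
\]
has exponential growth rate
\[
\eta_n=\max_\lambda\Bigl(-\sum_\beta\lambda_\beta\log\lambda_\beta+\min_{c\in d}\sum_\beta\lambda_\beta\log a_c(\beta)\Bigr),
\]
where $\lambda$ ranges over probability vectors. This number is computable.

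The sums $S_j=\sum_{|w|=j}k_d(w)$ are supermultiplicative. So $S_j\le e^{j\eta(d)}$, and $\eta(d)$ is also their upper growth rate along multiples of $n$. Given $w$ of length $mn$ with $k_d(w)>0$, choose for each $c$ the sequence of vertices at multiples of $n$ used by the most loops at $v_c$ labeled $w$. This gives $S_{mn}\le|V|^m\Sigma_m$.

Conversely, join $\beta_1,\dots,\beta_m$ into a loop at $(v_c)_{c\in d}$ by fixed paths of length less than $\Delta$. Its label $w$ has $k_d(w)\ge\min_c\prod_ia_c(\beta_i)$, and each label arises at most $\Delta^{2m}$ times. Therefore
\[
n\eta(d)-\log|V|\le\eta_n\le(n+\Delta)\eta(d)+2\log\Delta .
\]
As $\eta(d)\le h(X)$, the numbers $\eta_n/n$ converge to $\eta(d)$ at a known rate.
\end{proof}

\begin{cor}\label{cor:decide}
There is an algorithm which, given $\phi$ and $Z$, decides whether $Z$ is intermediate, provided that $h(Z)$ is not one of the finitely many numbers $\eta(d)$. For each fixed $\phi$, the problem is decidable without this proviso.
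\end{cor}

\begin{proof}
We first show that the pairs $(\sim,T)$ which belong to schemes of a finite level $N$ can be listed. Axiom (L) depends on the clock only through the set $\Pi$ of pairs $(s(x),t(x))$ with $\tau(x)=0$. For a $\sigma$-orbit $O$ of pairs of classes, let $\nu(O)$ be the number of orbits of crossings whose pair of ends is in $O$. It can be read from the graphs $G_y$: it is infinite if such a crossing has a thick end or meets a third class, and otherwise it is a finite count of paths. A set $\Pi$ arises from a clock exactly when $\min(1,\nu(O))\le|\Pi\cap O|\le\nu(O)$ for all $O$.

Each type defines a relation on $C^N$, consisting of the pairs of ends of its links. For crossings these relations are shifts of $\Pi$, restricted to a pair of cells. The others are computed from \eqref{eq:link} in the finite semigroup of matrices $E_w$. Axiom (L) says that every composition of these relations along matching cells remains nonempty when the thin classes in cells of $T$ are deleted. This is a finite check, and so is admission.

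By Lemma \ref{lem:compute} and the proviso, we can determine which $\eta(d)$ exceed $h(Z)$. Now search simultaneously for a decomposition through $Z$, and for an $N$ at which condition (3) of Theorem \ref{thm:main} fails. Exactly one search succeeds. For fixed $\phi$, supply the algorithm with the finite list of those $e^{\eta(d)}$ which are algebraic. Since $e^{h(Z)}$ is algebraic, all comparisons can then be made.
\end{proof}

The last step is not uniform in $\phi$, and we do not know whether a single algorithm covers all cases.

\end{document}
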